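\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\hO}{\widehat{\Omega}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of small data decay for the massive
Vlasov--Nordstr\"om system in dimensions $n\ge4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fajman, Joudioux and Smulevici on
small solutions of the massive Vlasov--Nordstr\"om system in dimensions
$n\ge4$. An identity for the force term reduces the commuted transport
equations to two scalar differential inequalities. At top order, the
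contribution of the initial data is controlled by measuring a set of
velocities. The renormalized unknowns, the matrix transport systems and the
second round of commutations of the original proof are not needed. We use the
original norms, lower the required regularity from $N\ge3n+4$ to $N\ge2n+2$,
and reduce the loss in dimension $4$ from $\rho^{\eps^{1/4}}$ to
$\rho^{C\eps^{1/2}}$.
\end{abstract}

\tableofcontents

\section{Introduction}

Klainerman's vector field method \cite{K85} derives the decay of waves from
conservation laws and symmetries. Fajman, Joudioux and Smulevici \cite{FJS}
extended it to relativistic transport equations. Their main result concerns
the massive Vlasov--Nordstr\"om system, a model of collisionless matter in a
scalar theory of gravity \cite{Cal}:
\begin{align}
\square\phi&=\int_{\R^n}f\,\frac{dv}{v^0},\label{eq:wave}\\
\T f-\big((\T\phi)v^i+\partial_i\phi\big)\partial_{v^i}f
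&=(n+1)(\T\phi)f.\label{eq:vlasov}
\end{align}
Here $\square=-\partial_t^2+\Delta_x$, $v^0=\sqrt{1+|v|^2}$ and
$\T=v^0\partial_t+v^i\partial_i$. We have set the mass equal to
$1$.\footnote{For a mass $m>0$, use the unknown $m^{n+1}f(t,x,mv)$.}
The purpose of this article is to give a simpler proof of that result. The
massless system, which is treated separately in \cite{FJS}, is not considered.

\subsubsection*{The small data theorem}

Let $\rho=\sqrt{t^2-|x|^2}$, and let $H_\rho$ be its level sets in
$J=\{t\ge\sqrt{1+|x|^2}\}$. The data are
\[
\phi_{|H_1}=\phi_0,\qquad \partial_t\phi_{|H_1}=\phi_1,\qquad
f_{|H_1\times\R^n}=f_0.
\]
We write $Z^\alpha$ for a product of $|\alpha|$ translations, rotations and
boosts, and $\hZ^\alpha$ for the product of their complete lifts
(Section~\ref{se:fields}). Let $D$ be the gradient in the coordinates
$(\rho,x)$, and set
\[
|f|_k=\sum_{|\alpha|\le k}|\hZ^\alpha f|,\qquad
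a=v^0-\frac{x\cdot v}{t},\qquad d\sigma=a\,dx\,dv.
\]
In this notation, the norms of \cite{FJS} are
\[
\mathcal E_N[\phi](\rho)=\frac12\sum_{|\alpha|\le N}\int_{H_\rho}
|DZ^\alpha\phi|^2dx,\qquad
E_N[f](\rho)=\int_{H_\rho\times\R^n}
\big(|f|_N+|v|^2|f|_{\lfloor N/2\rfloor}\big)\,d\sigma.
\]
The norms of the data are the values at $\rho=1$, where derivatives
transversal to $H_1$ are computed from the equations. The data are understood
to be regular enough for these quantities to be defined.

\begin{theorem}[Asymptotics in dimensions $n\ge4$]\label{th:main}
Let $n\ge4$ and $N\ge2n+2$. There are $\eps_0,C>0$ such that, if
$0<\eps\le\eps_0$ and
\[
\mathcal E_N[\phi_0,\phi_1]\le\eps,\qquad E_{N+n}[f_0]\le\eps,
\]
then \eqref{eq:wave}--\eqref{eq:vlasov} has a unique classical solution on
$J$ with these data. Set $\delta=C\eps^{1/2}$ if $n=4$ and $\delta=0$ if
$n>4$. The following estimates hold on $J$.
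\begin{enumerate}
\item Energy bound for $\phi$: $\quad\mathcal E_N[\phi](\rho)\le2\eps$.
\item Energy bound for $f$: $\quad E_N[f](\rho)\le2\eps\rho^\delta$.
\item Pointwise decay of the field: for $|\alpha|\le N-\lfloor n/2\rfloor-1$,
\[
|\partial Z^\alpha\phi|\lesssim
\frac{\eps^{1/2}}{t^{(n-1)/2}(1+t-|x|)^{1/2}}.
\]
\item Pointwise decay of velocity averages:
\[
\int|f|_{N-n}\frac{dv}{v^0}+\int|f|_{\lfloor N/2\rfloor-n}\,v^0dv
\lesssim\frac{\eps\rho^\delta}{t^n}.
\]
\item $L^2$ decay up to top order:
\[
\int_{H_\rho}\Big(\int|f|_N\frac{dv}{v^0}\Big)^2dx
\lesssim\eps^2\rho^{\delta-n}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{FJS}, which is Theorem 5 and, in
detailed form, Theorem 12 of the arXiv version. Indeed, $\rho\le t$,
$\delta\le\eps^{1/4}$ for small $\eps$, and the induced volume form of
$H_\rho$ is $\frac\rho t\,dx$. In \cite{FJS}, the third estimate is printed
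with a factor $\eps$. Since $\mathcal E_N$ is quadratic, the correct factor is
$\eps^{1/2}$ (take $f=0$), and this is the one used in the proof there.
\end{remark}

\subsubsection*{The original proof and later work}

There are two difficulties. First, the commuted equations contain
$v$-derivatives of $f$. When these are expressed through the boosts, some
error terms carry a factor $tv^0$, which is too large if $n=4$. In \cite{FJS},
they are removed by a non-linear renormalization of each $\hZ^\alpha f$. This
requires bounds on $Z^\gamma\phi$ itself and produces cubic terms.

Second, pointwise decay of velocity averages costs $n$ derivatives, so the
$L^2$ estimate needs its own proof. In \cite{FJS}, the renormalized equations
are arranged in a matrix system, whose solution is split in two. The
homogeneous part is commuted $n$ more times and renormalized again. The
inhomogeneous part is expanded in an infinite series.

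This splitting has been reused in \cite{FJS3,B18} and, recently, in
\cite{Lee}. The series can be replaced by a single auxiliary matrix, see
\cite[Section 7]{B18}. In dimension $3$ there are also a Fourier approach
\cite{Wang} and, for related systems, approaches based on pointwise bounds
along characteristics \cite{B22,B26}. These assume weighted bounds on the data
which are not available in Theorem~\ref{th:main}.

\subsubsection*{A scalar approach}

Our proof rests on two observations.
\begin{enumerate}
\item If the force term is expressed through \emph{all} the Lorentz
generators, its large part is a small multiple of $\T$ itself
(Lemma~\ref{lem:force}), and can be absorbed. What remains is one scalar
inequality for the low derivatives of $f$ and one for the high derivatives.
\item The distance from the origin to the tangent line of a trajectory is
almost conserved (Lemma~\ref{lem:char}). Hence the particles which start in a
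thin shell of phase space and reach a given point have velocities in a set of
small measure. The Cauchy--Schwarz inequality then controls the homogeneous
part. The $n$ extra derivatives are used only in Sobolev inequalities on $H_1$.
\end{enumerate}

The other ingredients are known, and we reprove them in the form we need.
Complete lifts and the Klainerman--Sobolev inequality for velocity averages
come from \cite{FJS}, see also \cite{Smu}, and the Sobolev inequality on
hyperboloids from \cite{K93}. Our treatment of the inhomogeneous part is the
argument given in \cite{FJS} for a scalar model problem, which now applies
directly. Covariant commutation formulae are used for the Vlasov--Maxwell
system in \cite{B18}, the transport operator appears among the error terms in
\cite{FJS3}, and the $\hZ^\alpha f$ are estimated along characteristics in
\cite{B22}. Decay through the size of velocity sets goes back to \cite{BD,GS},
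and our use of it resembles the mixed norm estimates of \cite{CP}.

\subsubsection*{Structure of the article}

Section~\ref{se:pre} sets up the notation and decomposes the force term.
Section~\ref{se:ks} collects the Sobolev and energy inequalities. The
estimates of Theorem~\ref{th:main} are proved in Section~\ref{se:proof}, and
existence and uniqueness are deduced from them in Appendix~\ref{se:exist}.

\section{Preliminaries}\label{se:pre}

\subsection{Basic notations}

Greek indices run from $0$ to $n$, with $x^0=t$, and are moved with
$\eta=\mathrm{diag}(-1,1,\dots,1)$. Latin indices run from $1$ to $n$. We also
write $v$ for the unit timelike vector $(v^\mu)$. Constants depend only on $n$
and $N$, unless stated otherwise. The space $L^2(H_\rho)$ is taken with respect
to $dx$. Inequalities involving weak derivatives hold almost everywhere. We set
\[
s=\lfloor n/2\rfloor+1,
\]
so that $s+n\le N-s$ and $\lfloor N/2\rfloor\le N-s$.

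\subsection{Geometry of the hyperboloids}

The components of $D$ are $D_0=\frac\rho t\partial_t$ and
$D_i=\partial_i+\frac{x^i}t\partial_t$. In particular,
$|\partial\psi|\lesssim\frac t\rho|D\psi|$. Let $\nu=(t,x)/\rho$ be the unit
normal to $H_\rho$, and let
\[
w=-\eta(\nu,v)=\T\rho=\frac{ta}{\rho}\ge1.
\]
The numbers $w$, $v^0$ and $t/\rho$ are the hyperbolic cosines of the mutual
distances of $\nu$, $v$ and $\partial_t$ in hyperbolic space. By the triangle
inequality, each is at most twice the product of the other two. Thus
\begin{equation}\label{eq:weights}
v^0\le\frac{2tw}{\rho},\qquad \frac1{v^0}\le2a.
\end{equation}
At a fixed point of $H_\rho$, choose an orthonormal frame $(e_i)$ tangent to
$H_\rho$. The $u^i=\eta(e_i,v)$ are coordinates on the velocity space. Since
$dv/v^0$ is Lorentz invariant,
\begin{equation}\label{eq:u}
w=\sqrt{1+|u|^2},\qquad \frac{dv}{v^0}=\frac{du}{w}.
\end{equation}

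\subsection{The commutation vector fields}\label{se:fields}

The fields $Z$ are the $\partial_\mu$ and the
$\Omega_{\mu\lambda}=x_\mu\partial_\lambda-x_\lambda\partial_\mu$, with each
pair of indices counted once. Their complete lifts $\hZ$ are the
$\partial_\mu$ and
\[
\hO_{\mu\lambda}=\Omega_{\mu\lambda}
+(v_\mu\delta^i_\lambda-v_\lambda\delta^i_\mu)\partial_{v^i}.
\]
For instance, $\Omega_{i0}=tD_i$ and $\hO_{i0}=tD_i+v^0\partial_{v^i}$. The
lifts generate the action of the Poincar\'e group on phase space, so that
\begin{equation}\label{eq:inv}
[Z,\square]=0,\qquad[\hZ,\T]=0,\qquad
\hO_{\mu\lambda}\rho=\hO_{\mu\lambda}w=0,\qquad
Z\int g\,\frac{dv}{v^0}=\int\hZ g\,\frac{dv}{v^0}.
\end{equation}

\subsection{The force term}

For a function $\psi(t,x)$, define the operators
\[
F_\psi=\big((\T\psi)v^i+\partial_i\psi\big)\partial_{v^i},\qquad
P_\psi=F_\psi+(n+1)\T\psi.
\]
Equation \eqref{eq:vlasov} reads $\T f=P_\phi f$. Note that
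\begin{equation}\label{eq:Fv}
F_\psi v^\mu=(\T\psi)v^\mu+\partial^\mu\psi,\qquad 0\le\mu\le n.
\end{equation}
In other words, $F_\psi$ is the projection of the Minkowski gradient of $\psi$
orthogonally to $v$. The linear map $\psi\mapsto P_\psi$ therefore commutes
with the action of the Poincar\'e group. Differentiating this action gives
\begin{equation}\label{eq:cov}
[\hZ,P_\psi]=P_{Z\psi}.
\end{equation}

\begin{lemma}[Decomposition of the force]\label{lem:force}
We have
\begin{equation}\label{eq:identity}
F_\psi=(\partial^\mu\psi)v^\lambda\hO_{\mu\lambda}
-\rho w\,(\partial^\mu\psi)\partial_\mu-(x^\mu\partial_\mu\psi)\T.
\end{equation}
Consequently, for any function $g$ on $J\times\R^n$,
\begin{equation}\label{eq:force}
|P_\psi g|\lesssim t|\partial\psi|\,\big(w|g|_1+|\T g|\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $v^\lambda v_\lambda=-1$, the $v$-derivatives in
$(\partial^\mu\psi)v^\lambda\hO_{\mu\lambda}$ add up to $F_\psi$. Since
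$v^\lambda x_\lambda=-\rho w$, the remaining part is
$(x^\mu\partial_\mu\psi)\T+\rho w(\partial^\mu\psi)\partial_\mu$. This proves
\eqref{eq:identity}. The estimate follows because $v^0+\rho w\le3tw$, by
\eqref{eq:weights} and $1\le\rho\le t$.
\end{proof}

\section{Klainerman--Sobolev inequalities}\label{se:ks}

\subsection{Vlasov fields}

\begin{lemma}\label{lem:cube}
Let $0\le A_0\le\dots\le A_n$ be functions on a cube of $\R^n$ of side $\ell$,
such that $\ell|\nabla A_k|\lesssim A_{k+1}$ for $k<n$. Then
$A_0\lesssim\ell^{-n}\int A_n$ on the cube.
\end{lemma}

\begin{proof}
We may take $\ell=1$. The fundamental theorem of calculus in the variable
$y_{k+1}$ gives $A_k\lesssim\int_0^1A_{k+1}\,dy_{k+1}$. Apply this
successively for $k=0,\dots,n-1$.
\end{proof}

The first application is the inequality of \cite{FJS}, localized in $w$.

\begin{proposition}[Velocity averages]\label{pro:ks}
For any interval $I$ and any $(t,x)\in H_\rho$,
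\[
\int_{w\in I}|g|(t,x,v)\,a\,dv\lesssim
t^{-n}\int_{\{|x'-x|\le t/2,\ w\in I\}}|g|_n\,d\sigma,
\]
where the last integral is over a subset of $H_\rho\times\R^n$.
\end{proposition}

\begin{proof}
Consider the functions $A_k=\int_{w\in I}|g|_k\,a\,dv$ on $H_\rho$. As $w$ and
$dv/v^0$ are Lorentz invariant,
\[
tD_iA_k=\int_{w\in I}\hO_{i0}\big(|g|_k\,av^0\big)\frac{dv}{v^0}.
\]
From $av^0=\rho wv^0/t$, we get $|\hO_{i0}(av^0)|\le2av^0$. Hence
$t|D_iA_k|\lesssim A_{k+1}$. Apply Lemma~\ref{lem:cube} on the cube of centre
$x$ and side $t/\sqrt n$, where the time coordinate lies in $[t/2,3t/2]$.
\end{proof}

The second application is a Sobolev inequality in $v$ at a fixed point.

\begin{lemma}\label{lem:fibre}
At any point of $H_1\times\R^n$,
\[
|g|(t,x,v)\lesssim\frac{t^{n+1}}{w^n}
\int_{|\log(w'/w)|\le1/t}|g|_n(t,x,v')\,a'\,dv',
\]
where $w'$ and $a'$ are evaluated at $(t,x,v')$.
\end{lemma}

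\begin{proof}
Write $x=|x|\omega_1$, with $(\omega_i)$ an orthonormal basis of $\R^n$. Take
the frame $e_1=(|x|,t\omega_1)$ and $e_i=(0,\omega_i)$ for $i\ge2$. The
components of $e_i$ and $e_i\wedge\nu$ are $O(t)$. For $e_1\wedge\nu$, this
holds because $e_1\wedge\nu=(0,\omega_1)\wedge(1,0)$. Since $\eta(e_i,\nu)=0$
and $\eta(\nu,\nu)=-1$, we have, at the given point $(t,x)$,
\[
w\,\partial_{u^i}=e_i^\mu\nu^\lambda\hO_{\mu\lambda}-e_i^\mu\partial_\mu.
\]
Therefore $\frac wt\big|\partial_{u^i}|g|_k\big|\lesssim|g|_{k+1}$. Apply
Lemma~\ref{lem:cube} on the cube of centre $u$ and side $w/(t\sqrt n)$. On
this cube $|w'-w|\le w/(2t)$, so that $|\log(w'/w)|\le1/t$. Finally,
$du'\le w'dv'=ta'dv'$ by \eqref{eq:u}.
\end{proof}

\subsection{The wave equation}

\begin{lemma}\label{lem:kswave}
On $J$, we have $|D\psi|\lesssim t^{-n/2}\mathcal E_s[\psi]^{1/2}(\rho)$.
\end{lemma}

\begin{proof}
We have $\Omega_{i0}=tD_i$ and $[\Omega_{i0},D_\mu]=-(D_\mu t)D_i$, with
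$t=|(\rho,x)|$. By induction, $t^kD_{i_1}\cdots D_{i_k}D_\mu$ is a combination
of the $D_\lambda Z^\alpha$, $|\alpha|\le k$, whose coefficients are smooth and
homogeneous of degree $0$ in $(\rho,x)\ne0$, hence bounded. Now use the
embedding $H^s\subset L^\infty$, rescaled to the ball $|x'-x|\le t/2$.
\end{proof}

Let $J_\tau=J\cap\{t\le\tau\}$, and let $\Sigma_{\tau,\rho}$ be the part of
$\{t=\tau\}$ between $H_1$ and $H_\rho$. Integrating
$\partial_t\psi\,\square\psi$ by parts gives the energy identity
\[
\|D\psi\|^2_{L^2(H_\rho\cap J_\tau)}+\|\partial\psi\|^2_{L^2(\Sigma_{\tau,\rho})}
=\|D\psi\|^2_{L^2(H_1\cap J_\tau)}
-2\int_1^\rho\!\int_{H_{\rho'}\cap J_\tau}D_0\psi\,\square\psi\,dx\,d\rho'.
\]
It follows that
\begin{equation}\label{eq:energy}
\max\Big(\|D\psi\|_{L^2(H_\rho\cap J_\tau)},
\|\partial\psi\|_{L^2(\Sigma_{\tau,\rho})}\Big)
\le\|D\psi\|_{L^2(H_1)}
+\int_1^\rho\|\square\psi\|_{L^2(H_{\rho'}\cap J_\tau)}\,d\rho'.
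\end{equation}

\section{Proof of Theorem \ref{th:main}}\label{se:proof}

\subsection{Structure of the proof}

Fix data as in the theorem, with $\eps$ small. Let $q_j$ be the value of
$\int\partial_t^jf\,dv/v^0$ on $H_1$ determined by the data and the equations.
We call $q\in H^N_{\mathrm{loc}}(J)$ an \emph{admissible source} if
$\partial_t^jq_{|H_1}=q_j$ for $j<N$ and
\begin{equation}\label{eq:adm}
\sum_{|\alpha|\le N}\|Z^\alpha q\|_{L^2(H_\rho)}\le\eps^{3/4}\rho^{-3/2}
\quad\text{for almost all }\rho\ge1.
\end{equation}
Given such a $q$, we solve successively the linear equations $\square\phi=q$
and $\T f=P_\phi f$ with the given data. The conditions on $H_1$ ensure that
the derivatives of $\phi$ of order at most $N+1$, and those of $f$ of order at
most $N$, take on $H_1$ the values which enter the norms of the data.

\begin{proposition}\label{pro:main}
For every admissible source, $(f,\phi)$ satisfies estimates 1--5 of
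Theorem~\ref{th:main}.
\end{proposition}

Estimate 5 shows that the new source $\int f\,dv/v^0$ satisfies a bound
stronger than \eqref{eq:adm}. The theorem then follows by Picard iteration,
which is carried out in Appendix~\ref{se:exist}. The rest of this section
proves the proposition.

\begin{remark}[Regularity]\label{rem:reg}
The computations below are justified by linear theory. The derivatives of
$\phi$ of order at most $N+1$ are continuous in $\rho$ with values in
$L^2_{\mathrm{loc}}$, so that $\phi\in C^{N+1-s}$. Moreover,
$f_0\in W^{N+n,1}_{\mathrm{loc}}(\R^{2n})\subset H^N_{\mathrm{loc}}\cap C^{N-n}$,
and hence $f\in C^{N-n}$. A linear transport equation in $d$ space variables,
whose coefficients are continuous in time with values in $H^N_{\mathrm{loc}}$,
preserves $H^N_{\mathrm{loc}}$ if $N>d/2+1$ \cite{Kato}. Here $d=2n$. Thus the
$\hZ^\alpha f$, $|\alpha|\le N$, are continuous in $\rho$ with values in
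$L^2_{\mathrm{loc}}$. They solve the commuted equations, with sources in
$L^2_{\mathrm{loc}}$, and so are absolutely continuous along almost every
characteristic.
\end{remark}

\subsection{Estimates for the wave equation}

Apply \eqref{eq:energy} to $\square Z^\alpha\phi=Z^\alpha q$. By
\eqref{eq:adm}, $\mathcal E_N[\phi]^{1/2}\le\eps^{1/2}+C\eps^{3/4}$, which
gives estimate 1. Set
\[
\kappa(\rho)=\eps^{1/2}\rho^{1-n/2},\qquad
\Phi=t\sum_{|\gamma|\le N}|\partial Z^\gamma\phi|.
\]
Since $n\ge4$, we have $t^{2-n/2}\le\rho^{2-n/2}$. Estimate 1 and
Lemma~\ref{lem:kswave} therefore give
\begin{gather}
t|\partial Z^\gamma\phi|\lesssim\frac{t^2}\rho|DZ^\gamma\phi|
\lesssim\frac{\eps^{1/2}t^{2-n/2}}{\rho}\le\kappa
\qquad\text{for }|\gamma|\le N-s,\label{eq:philow}\\
\|t^{-n/2}\Phi\|_{L^2(H_\rho)}\lesssim\kappa.\label{eq:phihigh}
\end{gather}

As $\rho^2\ge t(t-|x|)$, \eqref{eq:philow} implies estimate 3 when
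$t-|x|\ge1$, and also when $t\le4$, since then $t-|x|\ge1/8$. At the remaining
points, $r=|x|\ge3$ and $r$ is comparable to $t$. The Sobolev inequality on
$[r-1,r]\times\mathbb S^{n-1}$, written with $\partial_r$ and the rotations,
and \eqref{eq:energy} yield
\[
r^{(n-1)/2}|\partial Z^\gamma\phi|(t,x)\lesssim
\sum_{|\alpha|\le N}\|\partial Z^\alpha\phi\|_{L^2(\Sigma_{t,t})}
\lesssim\eps^{1/2}\qquad\text{for }|\gamma|\le N-s.
\]
This completes the proof of estimate 3.

From now on, we write
\[
K(\rho)=\int_1^\rho\kappa(\rho')\,d\rho',\qquad \Lambda=e^{CK(\rho)},
\]
where $C$ may increase from one occurrence of $\Lambda$ to the next. Thus
$\Lambda=\rho^{C\eps^{1/2}}$ if $n=4$, and $\Lambda\le2$ if $n>4$ and $\eps$
is small.

\subsection{Weights almost preserved by the flow}

We parametrize the characteristics by $\rho$, so that the derivative along
them is
\[
\frac d{d\rho}=\frac1w(\T-F_\phi).
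\]
The subscript $1$ denotes the value at the point where a characteristic meets
$H_1\times\R^n$. Let
\[
\zeta=\sqrt{1+\rho^2(w^2-1)}=\sqrt{1+\rho^2|u|^2},
\qquad\text{so that}\quad\zeta_1=w_1.
\]
Geometrically, $\rho|u|$ is the distance from the origin to the line through
$(t,x)$ with direction $v$, measured orthogonally to $v$.

\begin{lemma}\label{lem:char}
The characteristic flow is a $C^1$ diffeomorphism from $H_1\times\R^n$ onto
$H_\rho\times\R^n$. It changes $v^0$ and $d\sigma$ by factors between
$\Lambda^{-1}$ and $\Lambda$. Moreover,
\begin{equation}\label{eq:zeta}
|\zeta-w_1|\lesssim K(\rho)\,\frac{w_1}{t_1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $b=\frac t\rho|D\phi|$, so that $b\lesssim\kappa/t$ by \eqref{eq:philow}.
Write $v=w\nu+|u|e$, where $e$ is a unit vector tangent to $H_\rho$. The
spatial components of $\nu$ and $e$ are at most $t/\rho$, while $\nu(\rho)=1$
and $e(\rho)=0$. Hence
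\[
|\nu\phi|+|e\phi|+|\partial_t\phi|\lesssim b,\qquad|\T\phi|\lesssim wb.
\]
By \eqref{eq:weights} and \eqref{eq:Fv}, $0<dt/d\rho\le2t/\rho$ and
$|dv^0/d\rho|\lesssim bv^0$. Thus every characteristic is defined on
$[1,\infty)$. The divergence of $d/d\rho$ with respect to
$d\rho\,d\sigma=w\,dt\,dx\,dv$ equals
\[
\frac1w\Big(\frac{\partial_t\phi}{v^0}-(n+1)\T\phi\Big)=O(b).
\]
With Liouville's formula, this proves the first two assertions.

Next, \eqref{eq:Fv} gives
\[
F_\phi w=w\T\phi-\nu\phi=|u|^2\,\nu\phi+w|u|\,e\phi=O(w|u|b).
\]
Since $\T(\rho w)=1$ and $\T\rho=w$, we have $\T\zeta=0$. Using
$\rho|u|\le\zeta$, we obtain
\[
\Big|\frac{d\zeta}{d\rho}\Big|=\frac{\rho^2|F_\phi w|}{\zeta}
\lesssim\rho wb\lesssim\kappa a.
\]
It remains to check that $a\lesssim a_1=w_1/t_1$. From $a=\rho w/t$,
\[
\frac{da}{d\rho}=\frac{1-av^0}{tw}+O(ba),
\]
and the first term is negative when $a>1/v^0$. Therefore
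$\tilde a=\max(a,1/v^0)$ satisfies $d\tilde a/d\rho\le Cb\tilde a$. As
$b\lesssim\rho^{-n/2}$ is integrable, \eqref{eq:weights} gives
$a\le\tilde a\lesssim\tilde a_1\le2a_1$.
\end{proof}

\subsection{Commutation of the transport equation}

\begin{lemma}\label{lem:ode}
Along the characteristics,
\begin{align}
\Big|\frac d{d\rho}|f|_k\Big|&\lesssim\kappa|f|_k
\qquad\text{for }k\le N-s,\label{eq:odelow}\\
\Big|\frac d{d\rho}|f|_N\Big|&\lesssim\kappa|f|_N+\Phi|f|_s.\label{eq:odehigh}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:inv} and \eqref{eq:cov},
\begin{equation}\label{eq:leibniz}
\T\hZ^\alpha f=\sum P_{Z^\gamma\phi}\hZ^\beta f,
\end{equation}
where the sum runs over the ways of distributing the factors of $\hZ^\alpha$,
in their order, between $\phi$ and $f$. For $k\le N$, set
\[
\mathcal R_k=\sum_{|\gamma|+|\beta|\le k,\ |\beta|<k}
|P_{Z^\gamma\phi}\hZ^\beta f|.
\]
By \eqref{eq:leibniz}, $|\T\hZ^\beta f|\lesssim\mathcal R_{|\beta|+1}$, so
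that \eqref{eq:force} gives
\[
|P_{Z^\gamma\phi}\hZ^\beta f|\lesssim
t|\partial Z^\gamma\phi|\,\big(w|f|_{|\beta|+1}+\mathcal R_{|\beta|+1}\big).
\]
If $k\le N-s$, then \eqref{eq:philow} yields
$\mathcal R_k\lesssim\kappa(w|f|_k+\mathcal R_k)$. Since
$\kappa\le\eps^{1/2}$, the last term can be absorbed, and
$\mathcal R_k\lesssim\kappa w|f|_k$.

If $k=N$, the terms with $|\gamma|>N-s$ have $|\beta|<s$. They are bounded by
$\Phi(w|f|_s+\mathcal R_s)\lesssim\Phi w|f|_s$. Absorbing as before, we get
$\mathcal R_N\lesssim w(\kappa|f|_N+\Phi|f|_s)$.

Finally, for $|\alpha|\le k$, \eqref{eq:leibniz} and
$|\T\phi|\lesssim\kappa w$ give
$|(\T-F_\phi)\hZ^\alpha f|\lesssim\kappa w|f|_k+\mathcal R_k$. Divide by $w$
and sum over $\alpha$.
\end{proof}

\subsection{$L^1$-estimates for the transport equation}

By \eqref{eq:odelow}, each $|f|_k$ with $k\le N-s$ changes along a
characteristic by a factor between $\Lambda^{-1}$ and $\Lambda$. Since
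$s+n\le N-s$, Lemma~\ref{lem:char} and Proposition~\ref{pro:ks} give
\begin{equation}\label{eq:flow}
\int_{H_\rho\times\R^n}|f|_{N-s}\,d\sigma\le\eps\Lambda,\qquad
\int|f|_s\,a\,dv\lesssim\frac{\eps\Lambda}{t^n}.
\end{equation}
Define $h$ and $B$ by
\[
\frac{dh}{d\rho}=0,\quad h_{|\rho=1}=|f|_N,\qquad\qquad
\frac{dB}{d\rho}=\Phi,\quad B_{|\rho=1}=0.
\]
Integrate \eqref{eq:odehigh}, and bound the earlier values of $|f|_s$ by
$\Lambda$ times the current one. This gives
\begin{equation}\label{eq:split}
|f|_N\le\Lambda\big(h+CB|f|_s\big).
\end{equation}
We call $h$ the homogeneous part and $B|f|_s$ the inhomogeneous part.

The flow preserves the measure $|f|_s\,d\sigma$ up to a factor $\Lambda$. By
Minkowski's inequality, \eqref{eq:flow} and \eqref{eq:phihigh},
\begin{equation}\label{eq:B}
\Big(\int_{H_\rho\times\R^n}B^2|f|_s\,d\sigma\Big)^{1/2}
\le\Lambda\int_1^\rho\Big(\int_{H_{\rho'}\times\R^n}\Phi^2|f|_s\,d\sigma
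\Big)^{1/2}d\rho'\lesssim\eps^{1/2}\Lambda K.
\end{equation}
The Cauchy--Schwarz inequality then gives
$\int B|f|_s\,d\sigma\lesssim\eps\Lambda K$. The weighted term
$|v|^2|f|_{\lfloor N/2\rfloor}$ has derivative
$O\big(\kappa(v^0)^2|f|_{\lfloor N/2\rfloor}\big)$ along the characteristics,
because $\lfloor N/2\rfloor\le N-s$ and $|dv^0/d\rho|\lesssim\kappa v^0$. Hence
\eqref{eq:odehigh} and \eqref{eq:split} also hold for the full density
$|f|_N+|v|^2|f|_{\lfloor N/2\rfloor}$, with its own initial values in place of
$h$. Integrating over $H_\rho\times\R^n$, we find
\[
E_N[f](\rho)\le\Lambda\big(E_N[f](1)+C\eps K\big)\le\eps\Lambda.
\]
This is estimate 2.

To obtain estimate 4, apply Proposition~\ref{pro:ks} to $\hZ^\alpha f$ and to
$(v^0)^2\hZ^\alpha f$, and use $1/v^0\le2a$ and
$|\hZ^\gamma(v^0)^2|\lesssim(v^0)^2$. The estimate holds at every point by
Fatou's lemma, since $f\in C^{N-n}$.

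\subsection{$L^2$-estimates for the transport equation}

We treat the two terms of \eqref{eq:split} in turn.

\subsubsection*{Inhomogeneous part}

By \eqref{eq:weights}, the Cauchy--Schwarz inequality in $v$, \eqref{eq:flow}
and \eqref{eq:B},
\begin{equation}\label{eq:inh}
\Big\|\int B|f|_s\frac{dv}{v^0}\Big\|_{L^2(H_\rho)}^2
\le4\Big(\sup_{H_\rho}\int|f|_s\,a\,dv\Big)
\int_{H_\rho\times\R^n}B^2|f|_s\,d\sigma\lesssim\eps^2\Lambda\rho^{-n}.
\end{equation}

\subsubsection*{Homogeneous part}

\begin{lemma}\label{lem:hom}
We have $\displaystyle\Big\|\int h\,\frac{dv}{v^0}\Big\|_{L^2(H_\rho)}
\lesssim\eps\Lambda\rho^{-n/2}$.
\end{lemma}

\begin{proof}
We partition $H_1\times\R^n$ into shells whose width matches \eqref{eq:zeta}.
For integers $j,k\ge0$, let $R=2^k$, $L=e^{j/R}$ and
\[
Q=\{R\le t<2R,\ L\le w<Le^{1/R}\},\qquad
Q^*=\{R/2\le t\le3R,\ Le^{-1/R}\le w\le Le^{2/R}\}.
\]
The sets $Q^*$ have bounded overlap. The numbers
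$m_Q=\int_{Q^*}|f|_{N+n}\,d\sigma$, computed from the data, therefore satisfy
$\sum_Qm_Q\lesssim\eps$.

We first estimate $h$ in $L^2(Q)$, as in Gagliardo's proof of the Sobolev
inequality \cite{Gag}. Proposition~\ref{pro:ks} and Lemma~\ref{lem:fibre},
applied to the $\hZ^\alpha f$ with $|\alpha|\le N$, bound respectively the two
factors in
\begin{equation}\label{eq:shell1}
\int_Qh^2d\sigma\le\Big(\sup_x\int h\mathbf 1_Q\,a\,dv\Big)
\Big(\int\sup_v(h\mathbf 1_Q)\,dx\Big)
\lesssim\frac{m_Q}{R^n}\cdot\frac{R^{n+1}m_Q}{L^n}=\frac R{L^n}\,m_Q^2.
\end{equation}

Now let $Q_\rho\subset H_\rho\times\R^n$ be the image of $Q$ under the flow.
By \eqref{eq:zeta}, on $Q_\rho$ the function $\zeta$ takes its values in
\[
I=\{\zeta\ge1:\ |\zeta-L|\le C(1+K)L/R\}.
\]
At a fixed point of $H_\rho$, use the variable $z=\rho u$. We have
$\zeta^2=1+|z|^2$, so that $|z|^{n-1}d|z|\le\zeta^{n-1}d\zeta$. Moreover,
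$dv/v^0\le\rho^{-n}dz$ by \eqref{eq:u}. Hence
\begin{equation}\label{eq:shell2}
\int\mathbf 1_{Q_\rho}\frac{dv}{v^0}\lesssim\rho^{-n}\int_I\zeta^{n-1}d\zeta
\lesssim\rho^{-n}(1+K)^n\,\frac{L^n}R.
\end{equation}

By the Cauchy--Schwarz inequality in $v$, \eqref{eq:weights} and
Lemma~\ref{lem:char},
\[
\Big\|\int h\mathbf 1_{Q_\rho}\frac{dv}{v^0}\Big\|^2_{L^2(H_\rho)}
\le2\Lambda\Big(\sup_{H_\rho}\int\mathbf 1_{Q_\rho}\frac{dv}{v^0}\Big)
\int_Qh^2d\sigma\lesssim\Lambda\rho^{-n}m_Q^2,
\]
since the factors $R/L^n$ and $L^n/R$ in \eqref{eq:shell1} and
\eqref{eq:shell2} cancel. Take square roots and sum over $Q$.
\end{proof}

Estimate 5 follows from \eqref{eq:split}, \eqref{eq:inh} and
Lemma~\ref{lem:hom}. This proves Proposition~\ref{pro:main}.

\appendix
\section{Existence and uniqueness}\label{se:exist}

In \cite{FJS}, local well-posedness in these norms is only indicated in a
footnote, so we include the construction of the solution.

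For an admissible source $q$, with associated pair $(f,\phi)$, set
$\Gamma q=\int f\,dv/v^0$. By \eqref{eq:inv} and estimate 2,
$Z^\alpha\Gamma q=\int\hZ^\alpha f\,dv/v^0$ for $|\alpha|\le N$, and
$\partial_t^j\Gamma q$ has trace $q_j$ on $H_1$ for $j<N$. By estimate 5,
$\Gamma q$ is admissible when $\eps$ is small.

\begin{lemma}
Admissible sources exist.
\end{lemma}

\begin{proof}
Let $\langle x\rangle=\sqrt{1+|x|^2}$. Proposition~\ref{pro:ks} on $H_1$ and
\eqref{eq:inv} give
$|\partial_x^\beta q_j|\lesssim\eps\langle x\rangle^{-n-|\beta|}$ for
$j+|\beta|\le N$.

We use the following case of Whitney's extension theorem
\cite[Chapter VI, Theorem 4]{Stein}. Given $p_j\in W^{N-j,\infty}(\R^n)$,
$0\le j<N$, there is $p\in W^{N,\infty}(\R\times\R^n)$ with
$\partial_\theta^jp(0,\cdot)=p_j$, whose norm is bounded by a constant times
the sum of their norms. Decompose the $q_j$ with a dyadic partition of unity
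in $x$, and rescale each piece in $x$ to unit size. Extend, cut off, scale
back and sum. This produces $q(\theta,x)$, vanishing for $\theta\ge1$, with
\[
\partial_\theta^jq(0,\cdot)=q_j\quad(j<N),\qquad
|\partial_\theta^j\partial_x^\beta q|\lesssim
\eps\langle x\rangle^{-n-|\beta|}\quad(j+|\beta|\le N).
\]
Take $\theta=t-\langle x\rangle$. In the coordinates $(\theta,x)$, the
rotations are unchanged, and the translations and boosts become
\[
\partial_\theta,\qquad
\partial_{x^i}-\frac{x^i}{\langle x\rangle}\partial_\theta,\qquad
(\theta+\langle x\rangle)\partial_{x^i}
-\frac{\theta x^i}{\langle x\rangle}\partial_\theta.
\]
Thus $|Z^\alpha q|\lesssim\eps t^{-n}$ for $|\alpha|\le N$. Since
$\|t^{-n}\|_{L^2(H_\rho)}\lesssim\rho^{-n/2}$, \eqref{eq:adm} follows.
\end{proof}

\begin{lemma}\label{lem:contr}
Let $q$ and $q'$ be admissible. For $1\le\rho\le\tau$,
\[
\|\Gamma q-\Gamma q'\|_{L^2(H_\rho\cap J_\tau)}
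\le C_\tau\int_1^\rho\|q-q'\|_{L^2(H_{\rho'}\cap J_\tau)}\,d\rho',
\]
where $C_\tau$ is independent of $q$ and $q'$. If instead
$(f',\phi')\in C^1\times C^2$ is any solution of
\eqref{eq:wave}--\eqref{eq:vlasov} with the given data, the same inequality
holds with $q'$ and $\Gamma q'$ both replaced by $\square\phi'$, and with a
constant depending also on $\phi'$.
\end{lemma}

\begin{proof}
We work on $J_\tau$ and let the constants depend on $\tau$. There, $a$, $w$
and $v^0$ are comparable, and $v^0\partial_{v^i}$ is a combination of the
$\hZ$ with bounded coefficients. Apply Lemma~\ref{lem:cube} on the cube of
centre $v$ and side $v^0/\sqrt n$, and then Proposition~\ref{pro:ks}. As
$2n+1\le N$, we get
\begin{equation}\label{eq:tail}
|f|_1\lesssim(v^0)^{-n-1}\int|f|_{n+1}\,a\,dv\lesssim(v^0)^{-n-1}.
\end{equation}
The difference $f-f'$ has zero data and satisfies
\[
|(\T-P_{\phi'})(f-f')|=|P_{\phi-\phi'}f|
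\lesssim w\,|\partial(\phi-\phi')|\,(v^0)^{-n-1}.
\]
Backward characteristics of $\phi'$ stay in $J_\tau$, where $\partial\phi'$ is
bounded. As in Lemma~\ref{lem:char}, they change $v^0$ and $d\sigma$ by
bounded factors. Since $(v^0)^{-n/2-1}\in L^2(\R^n)$, integration along them
and Minkowski's inequality give
\begin{align*}
\Big\|\int(f-f')\frac{dv}{v^0}\Big\|_{L^2(H_\rho\cap J_\tau)}
&\lesssim\big\|(v^0)^{n/2}(f-f')\big\|_{L^2((H_\rho\cap J_\tau)\times\R^n,\,dx\,dv)}\\
&\lesssim\int_1^\rho\|\partial(\phi-\phi')\|_{L^2(H_{\rho'}\cap J_\tau)}\,d\rho'.
\end{align*}
We conclude by applying \eqref{eq:energy} to $\phi-\phi'$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:main}]
Start from an admissible $q$. By Lemma~\ref{lem:contr},
$\Gamma^{k+1}q-\Gamma^kq$ is $O\big((C_\tau\tau)^k/k!\big)$ in $L^2(J_\tau)$.
The iterates therefore converge in $L^2_{\mathrm{loc}}(J)$. By \eqref{eq:adm},
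they also converge weakly in $H^N_{\mathrm{loc}}(J)$, which preserves
\eqref{eq:adm} and the traces on $H_1$. The limit is thus admissible, and it
is a fixed point of $\Gamma$ by Lemma~\ref{lem:contr}.

The associated pair $(f,\phi)$ solves \eqref{eq:wave}--\eqref{eq:vlasov}. It
is a classical solution by Remark~\ref{rem:reg} and \eqref{eq:tail}, and it
satisfies estimates 1--5 by Proposition~\ref{pro:main}. If $(f',\phi')$ is
another classical solution with the same data, the second part of
Lemma~\ref{lem:contr} and Gr\"onwall's inequality give
$\square\phi'=\square\phi$. Hence $\phi'=\phi$, and then $f'=f$.
\end{proof}

\end{document}
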